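# Minimax Entrywise Estimation in Covariates-Adjusted Network Models: A Direct Convex Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies nuclear-norm regularized estimation in the covariates-adjusted mixed membership model of Fan, Ge and Hou (2025). Their entrywise guarantee concerns dense networks, depends on the spectrum of the latent matrix, and requires three conditions on an auxiliary nonconvex problem. We analyze the convex program directly, remove all three conditions, and assume nothing about the nonzero singular values. For $n$ nodes, edge probabilities of order $\rho$, rank $r$ and incoherence $\mu$, we show that the minimax entrywise error is of order
$$\min\Big\{1,\ \sqrt{\frac{\mu r(\mu r+\log n)}{n\rho}}\Big\}.$$
Whenever this quantity is small, a convex program attains it, and the regularized likelihood attains it when the latent positions are bounded. In dense networks of bounded rank, the covariate effects can be estimated at rate $1/n$ rather than $1/\sqrt n$. The proof covers a class of convex losses and also gives an entrywise bound for noisy matrix completion that is free of the condition number.

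## 1 Introduction

Links in a network reflect both observed attributes of the nodes and unobserved communities. Fan, Ge and Hou (2025), henceforth FGH, combine the two in a logistic model with log-odds $z_i^\top H^*z_j+\Gamma^*_{ij}$, where $z_i$ is a covariate vector and $\Gamma^*$ is a low-rank community matrix. They estimate $(H^*,\Gamma^*)$ by nuclear-norm regularized maximum likelihood. Recovering the membership of every node calls for error bounds that hold in every row and entry, and their main theorem provides such a bound.

Their proof shows that the convex solution nearly coincides with a stationary point of a rank-$r$ nonconvex problem. This needs a well-conditioned nonconvex Hessian, incoherence of its null space, and an irrepresentability condition on an $(r+1)$-th singular value. FGH observe that the last condition is nearly necessary for the two solutions to agree. We show that accurate estimation does not need them to agree. Our contributions are the following.

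1. **Upper bounds.** Theorem 1 bounds the error in the Frobenius, spectral, row-wise and entrywise norms without any of the three conditions. The singular values of $\Gamma^*$ may lie above, at or below the noise level. For bounded $\mu r$, the average degree may be as small as a constant times $\log n$.
2. **The minimax rate.** Theorem 2 gives a lower bound that matches in $n$, $\rho$, $\mu$, $r$ and the logarithm. The bound for the likelihood contains a factor measuring the heterogeneity of the edge variances. A balanced convex loss eliminates this factor.
3. **Consequences.** Theorem 3 improves the rate for $H^*$. Corollaries 2 and 3 treat the eigenvectors used in membership reconstruction and noisy matrix completion.

### 1.1 Related work

**Logistic low-rank models.** Ma, Ma and Yuan (2020) prove Frobenius bounds for convex and nonconvex estimators in latent space models. Row-wise guarantees are available for the nonconvex maximum likelihood estimator (Li et al., 2023) and for gradient descent (Cui and Xu, 2026; Huang and Gu, 2026). These row-wise results use the rank and a lower bound on the smallest singular value. Huang and Gu allow missing data and signals within polylogarithmic factors of the noise level. They also develop inference, which we do not address.

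**Linear low-rank models.** The comparison of convex and nonconvex solutions is due to Chen et al. (2020). Their entrywise bound for matrix completion needs a signal-to-noise condition and depends polynomially on the condition number. Tran and Vu (2025) dispense with assumptions on the condition number for a spectral algorithm, which relies on the mean of the data having low rank. Yan and Levin (2025) give an entrywise lower bound in a rank-one Gaussian model.

**Techniques.** We use the leave-one-out method (Abbe et al., 2020; Chen et al., 2020), together with a continuity argument of the kind used for local laws in random matrix theory. The Frobenius bound follows Negahban and Wainwright (2011). The balanced loss comes from propensity score estimation (Zhao, 2019; Tan, 2020). Bounding a debiasing remainder by a nuclear norm follows Armstrong, Weidner and Zeleneev (2022). Our main new tool is a resolvent description of the nuclear-norm subgradient (Section 4).

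**Notation.** We write $\|X\|$, $\|X\|_F$, $\|X\|_*$, $\|X\|_\infty$ and $\|X\|_{2,\infty}$ for the spectral, Frobenius, nuclear, entrywise and maximal row norms, and $\odot$ for the entrywise product. The factorization norm is
$$\gamma_2(X)=\min\{\|X_1\|_{2,\infty}\|X_2\|_{2,\infty}:X=X_1X_2^\top\}.$$
Unless stated otherwise, $\lesssim$ hides factors that depend only on the constants $c_0$ and $c_P$ below.

## 2 Problem Setup

Let $Z=[z_1,\dots,z_n]^\top\in\mathbb R^{n\times p}$ and $f(x)=e^x/(1+e^x)$. We observe $Z$ and a symmetric adjacency matrix $A$ with independent entries
$$A_{jk}\sim\mathrm{Bernoulli}(f(P^*_{jk}))\quad(j<k),\qquad P^*=ZH^*Z^\top+\Gamma^*,\tag{1}$$
where $H^*$ and $\Gamma^*$ are symmetric. In the mixed membership model, $\Gamma^*=\Theta^*\Pi^*W^*\Pi^{*\top}\Theta^*$, where $\Theta^*$ is diagonal and the rows of $\Pi^*$ are probability vectors. Our theorems do not require this form.

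Let $\mathcal P_Z$ be the projection onto the column space of $Z$, and let $\mathcal Q=I-\mathcal P_Z$. Given convex losses $\ell_{jk}=\ell_{kj}$, we solve, over symmetric $H$ and $\Gamma$,
$$\min_{H,\Gamma}\ \sum_{j\ne k}\ell_{jk}(P_{jk})+\lambda\|\Gamma\|_*\qquad\text{s.t.}\quad P=ZHZ^\top+\Gamma,\quad \Gamma=\mathcal Q\Gamma\mathcal Q.\tag{2}$$
Two choices are of particular interest:
$$\ell^{\rm lik}_{jk}(x)=\log(1+e^x)-A_{jk}x,\qquad \ell^{\rm bal}_{jk}(x)=\rho\big[(1-A_{jk})(e^x+x)+A_{jk}(e^{-x}-x)\big].$$
The first gives the estimator of FGH. They do not impose symmetry, but strict convexity in the off-diagonal entries of $P$ makes every minimizer of their program symmetric. The second is the balanced loss, whose derivative is $\rho(f(x)-A_{jk})/f'(x)$. The factor $\rho$ only fixes the scale of $\lambda$.

## 3 Main Results

Section 3.1 lists the assumptions, Section 3.2 gives the upper and lower bounds, and Section 3.3 records two consequences.

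### 3.1 Assumptions

Fix $c_0\ge1$. The parameters $\mu,r\ge1$ and $\rho\in(0,1]$ may depend on $n$.

**Assumption 1 (Covariates).** $Z^\top\Gamma^*=0$, $\max_i\|z_i\|^2\le c_0$ and $Z^\top Z\succeq (n/c_0)I$. The case of no covariates is allowed.

**Assumption 2 (Incoherence).** $\Gamma^*$ has rank at most $r$, and the projection $\mathcal P_*$ onto its column space satisfies $\|\mathcal P_*\|_{2,\infty}^2\le\mu r/n$.

**Assumption 3 (Scale).** $|P^*_{jk}-\log\rho|\le c_P$ for all $j,k$.

For $\rho=1$, these are among the basic assumptions of FGH. The upper bound uses model (1) and Assumption 3 only through the following property.

**Assumption 4 (Loss).** The $\ell_{jk}$, $j<k$, are independent random convex $C^3$ functions with $|\ell'''_{jk}|\le c_0\ell''_{jk}$. The scores $E_{jk}=-\ell'_{jk}(P^*_{jk})$ and curvatures $K_{jk}=\ell''_{jk}(P^*_{jk})$ satisfy
$$\mathbb EE_{jk}=0,\quad \mathbb EE_{jk}^2\le c_0\rho,\quad |E_{jk}|\le c_0,\quad K_{jk}\le c_0,\quad M_{jk}:=\mathbb EK_{jk}\in[\rho/c_0,c_0\rho].$$

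Complete $M$ with any fixed diagonal entries in $[\rho/c_0,c_0\rho]$, and let $M^-$ be its entrywise reciprocal. Define
$$\omega=\min\{\sqrt r,\ 1+\gamma_2(\rho M^-)\}.$$

**Proposition 1.** *Under (1) and Assumptions 1–3, both losses satisfy Assumption 4 after $c_0$ is enlarged in terms of $c_P$. For a suitable diagonal of $M$:*

*(a) The balanced loss has $\omega\le2$.*

*(b) The likelihood has $\omega\le3+2\exp\gamma_2(P^*-\log\rho\,\mathbf 1\mathbf 1^\top)$.*

*(c) For $\rho=1$, the likelihood has bounded $\omega$ if $\Gamma^*\succeq0$. The same holds in the mixed membership model if $\|\Theta^*\|$, $\|W^*\|_\infty$ and the second singular value of $W^*$ are bounded.*

By (b), $\omega$ is bounded whenever $P^*_{jk}-\log\rho$ is an inner product, possibly indefinite, of bounded latent positions. The last condition in (c) follows from the assumptions that FGH make for membership reconstruction.

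### 3.2 Estimation results

**Theorem 1.** *Suppose Assumptions 1, 2 and 4 hold. There are $C_0,c>0$, depending only on $c_0$, with the following property. If*
$$\lambda\ge C_0\sqrt{n\rho}\qquad\text{and}\qquad\varepsilon:=\omega^2\,\frac{\lambda\mu r}{n\rho}+\frac{\log n}{\lambda}\le c,$$
*then with probability at least $1-n^{-10}$, program (2) has a minimizer, and every minimizer $(\hat H,\hat\Gamma)$ satisfies*
$$\|\hat\Gamma-\Gamma^*\|_\infty\lesssim\varepsilon,\qquad \|\hat\Gamma-\Gamma^*\|_{2,\infty}\lesssim\sqrt{\lambda\varepsilon/\rho},$$
$$\|\hat\Gamma-\Gamma^*\|_F\lesssim\frac{\lambda\sqrt r}\rho,\qquad\|\hat\Gamma-\Gamma^*\|\lesssim\frac{\omega\lambda}\rho,\qquad\|\hat H-H^*\|_F\lesssim\frac{\omega\lambda}{n\rho}.$$

The condition $\varepsilon\le c$ asks only that the entrywise bound itself be small. Set
$$\lambda_*=C_0\sqrt{n\rho\Big(1+\frac{\log n}{\mu r}\Big)},\qquad\varepsilon_*=\sqrt{\frac{\mu r(\mu r+\log n)}{n\rho}}.$$
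At $\lambda=\lambda_*$ we have $\varepsilon\lesssim\omega^2\varepsilon_*$, which gives the next result.

**Corollary 1.** *Assume (1) and Assumptions 1–3, and let $\varepsilon_*$ be below a small constant. With the balanced loss and $\lambda=\lambda_*$, we have $\|\hat\Gamma-\Gamma^*\|_\infty\lesssim\varepsilon_*$ with probability at least $1-n^{-10}$. The same holds for the likelihood when $\omega$ is bounded, with constants depending on that bound.*

This rate cannot be improved. Let $\mathcal C$ be the set of $(H^*,\Gamma^*)$ satisfying Assumptions 1–3 with $Z=\mathbf 1$ and $c_P=1$.

**Theorem 2.** *There are absolute constants $c',n_0>0$ such that, for $n\ge n_0$, $\mu r\ge2$ and $\rho\in(0,1]$,*
$$\inf_{\hat\Gamma}\sup_{\mathcal C}\ \mathbb P\big(\|\hat\Gamma-\Gamma^*\|_\infty\ge c'\min\{1,\varepsilon_*\}\big)\ge\tfrac14 .$$

On $\mathcal C$ we have $\Gamma^*=\mathcal Q(P^*-\log\rho\,\mathbf 1\mathbf 1^\top)\mathcal Q$, so the zero estimator has entrywise error at most $4$. The minimax rate is therefore $\min\{1,\varepsilon_*\}$ throughout this range of parameters.

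We next turn to $H^*$. Let $\hat P=Z\hat HZ^\top+\hat\Gamma$ and $Z^\dagger=(Z^\top Z)^{-1}Z^\top$, and define
$$\tilde H=\hat H+Z^\dagger\hat RZ^{\dagger\top},\qquad \hat R_{jk}=\frac{A_{jk}-f(\hat P_{jk})}{f'(\hat P_{jk})}\ \ (j\ne k),\qquad\hat R_{jj}=0.$$
For the balanced loss, the first-order condition in $H$ gives $\tilde H=\hat H$.

**Theorem 3.** *Assume (1), Assumptions 1–3 and the conditions on $\lambda$ in Theorem 1. For either loss and every $s\ge1$, with probability at least $1-s^{-2}-2n^{-10}$,*
$$\|\tilde H-H^*\|_F\lesssim\frac s{n\sqrt\rho}+\frac{r\lambda^2}{n^2\rho^2}.$$

**Remark 1.** The table compares the bounds for $\rho=1$, each at its best admissible $\lambda$. The FGH column assumes their three additional conditions and that all nonzero singular values of $\Gamma^*$ have order $n$. The other columns assume neither. Recall that $\omega\le\sqrt r$ always holds.

| Error | FGH | Likelihood | Balanced loss |
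|---|---|---|---|
| $\Gamma$, entrywise | $(\mu r)^{5/2}\sqrt{\log n/n}$ | $\omega\sqrt{\mu r(\omega^2\mu r+\log n)/n}$ | $\sqrt{\mu r(\mu r+\log n)/n}$ |
| $\Gamma$, Frobenius | $(\mu r)^{3/2}\sqrt{n\log n}$ | $\sqrt{rn}$ | $\sqrt{rn}$ |
| $H$ | $(\mu r)^{3/2}\sqrt{\log n/n}$ | $\omega/\sqrt n$, and $O_P(r/n)$ for $\tilde H$ | $O_P(r/n)$ |

**Remark 2.** We do not determine the sharp dependence on $\omega$ for the likelihood. We claim optimality in Theorem 3 only for dense networks of bounded rank, where $1/n$ is the parametric rate for $\binom n2$ observations.

### 3.3 Eigenvector and matrix completion results

Membership reconstruction by vertex hunting starts from a row-wise estimate of the eigenvectors of $\Gamma^*$. For this, the signal need only exceed the spectral error by a constant factor.

**Corollary 2.** *In Theorem 1, suppose $\Gamma^*$ has rank $r$ and smallest nonzero singular value $\sigma_{\min}\ge C\omega\lambda/\rho$, for a large constant $C$. Let $\hat U$ and $U^*$ contain orthonormal eigenvectors for the $r$ eigenvalues of largest magnitude of $\hat\Gamma$ and $\Gamma^*$. On the same event, some orthogonal matrix $O$ satisfies*
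$$\|\hat U-U^*O\|_{2,\infty}\lesssim\sqrt{\lambda\varepsilon/\rho}\,/\,\sigma_{\min}.$$

Assumption 4 allows the curvature to vanish at most entries, so it also covers missing data.

**Corollary 3.** *Let $X^*\in\mathbb R^{n\times n}$ have rank at most $r$, with column and row spaces incoherent as in Assumption 2. Each entry is observed independently with probability $\rho$, with independent centered noise bounded by $\sigma$. Let $\hat X$ minimize $\frac12\sum_{\rm observed}(X_{jk}-y_{jk})^2+\lambda\|X\|_*$, where the $y_{jk}$ are the observations and $\lambda>0$. There is an absolute constant $C$ such that, if*
$$n\rho\ge C\mu r(\mu r+\log n),\qquad\lambda\ge C\sigma\sqrt{n\rho\big(1+\log n/(\mu r)\big)},$$
*then $\|\hat X-X^*\|_\infty\lesssim\lambda\mu r/(n\rho)$ with probability at least $1-n^{-10}$.*

Chen et al. (2020), who allow sub-Gaussian noise, require $n\rho\gtrsim\kappa^4\mu^2r^2\log^3n$ for condition number $\kappa$, as well as a lower bound on $\sigma_{\min}$. Our sampling condition matches the noiseless threshold $\mu r\log n$ (Hariri, 2026; Yan et al., 2026) when $\mu r\lesssim\log n$, but not beyond.

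## 4 Proof Strategy and Key Innovations

### 4.1 A resolvent description of the subgradient

Ignore the covariates for the moment and put $\Delta=\hat\Gamma-\Gamma^*$. The optimality condition can be written as $Y=M\odot\Delta+\lambda G$. Here $G$ is a subgradient of the nuclear norm, and $Y$ collects the noise and all nonlinear terms. If $\|Y\|\le\lambda/8$, we can form
$$S_\pm=(Y-\lambda G)(\lambda I\mp Y)^{-1}.$$
These matrices have bounded spectral norm and Frobenius norm $O(\sqrt r)$. They dominate the projection onto the range of $\hat\Gamma$, whatever its rank. Unlike that projection, they are Lipschitz in $(Y,G)$ without any eigengap. We use them in place of singular vectors.

### 4.2 Leave-one-out analysis along a path

If row $i$ of $Y$ vanishes, a deterministic argument shows that $\Delta e_i$ and $S_\pm e_i$ are small. Restoring that row is a perturbation of size $\sqrt{n\rho}$, which is too large for strong convexity alone to handle. However, the Bregman divergence of the nuclear norm absorbs all of it except its image under $S_\pm$. That image is small by independence.

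This comparison uses restricted strong convexity, which in turn rests on the bounds being proved. We break the circle by interpolating from a noiseless quadratic loss to the actual loss. At each point of the path, the bounds imply themselves with half the constant, so they persist to the end.

## Appendix A. Preliminaries

Put
$$\tau=\lambda/\rho,\qquad\nu=\mu r/n,\qquad\beta^2=\varepsilon/\tau=\omega^2\nu+\rho\log n/\lambda^2.$$
We take $C_0\ge1$. Since $\varepsilon\ge n^{-1/2}$ and $\varepsilon^2\ge\log n/(n\rho)$, a small $c$ ensures that $n$ is large and $n\rho\ge\log n$. The definitions give
$$\omega\sqrt\nu\le\beta,\quad\sqrt{\rho(r+\log n)}\le\lambda\beta,\quad\log n\le\varepsilon\lambda,\quad\lambda\beta^2=\varepsilon\rho,\quad\beta^2\log n\le\varepsilon^2\rho.\tag{3}$$
Assumption 1 implies $p\le c_0^2$ and $\|\mathcal P_Ze_i\|\lesssim n^{-1/2}\le\sqrt\nu$.

Let $\mathcal M$ be the space of symmetric matrices that commute with $\mathcal P_Z$. Feasible points of (2) correspond bijectively to $\Delta=P-P^*\in\mathcal M$, through
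$$H=H^*+Z^\dagger\Delta Z^{\dagger\top},\qquad\Gamma=\Gamma(\Delta):=\Gamma^*+\mathcal Q\Delta\mathcal Q.$$
Within the symmetric matrices, the projection onto $\mathcal M^\perp$ is $\mathcal N(X)=\mathcal P_ZX\mathcal Q+\mathcal QX\mathcal P_Z$. Its values have rank at most $2p$.

We use the standard facts that $\gamma_2$ is a norm and that
$$\|X\|_\infty\le\gamma_2(X)\le\|X\|,\quad\|X\odot X'\|\le\gamma_2(X)\|X'\|,\quad\gamma_2(X\odot X')\le\gamma_2(X)\gamma_2(X').$$

We also use three concentration inequalities. In each, the random variables are independent and centered, with absolute value $\lesssim1$ and variance $\lesssim\rho$. Each bound fails with probability at most $n^{-30}$. The matrix $S\in\mathbb R^{2n\times n}$ is fixed, and $\Phi=\max_m\|Se_m\|$.

- **(C1)** A symmetric $n\times n$ matrix with such entries has spectral norm $\lesssim\sqrt{n\rho}+\sqrt{\log n}$ (Bandeira and van Handel, 2016, Corollary 3.12 and Remark 3.13).
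- **(C2)** A vector $\xi$ with such entries satisfies $\|S\xi\|\lesssim\sqrt\rho\|S\|_F+\sqrt{\rho\log n}\|S\|+\Phi\log n$. This is Talagrand's inequality (Klein and Rio, 2005, Theorem 1.1) applied to $\sup_{\|u\|\le1}u^\top S\xi$.
- **(C3)** For the same $\xi$, $\|S\,\mathrm{diag}(\xi)S^\top\|\lesssim\Phi\|S\|\sqrt{\rho\log n}+\Phi^2\log n$. This is the matrix Bernstein inequality (Tropp, 2012, Theorem 1.4).

## Appendix B. Local geometry

This section is deterministic. Call a quadruple $(Y,\Delta,G,N)$ of symmetric matrices *stationary* if $\Delta\in\mathcal M$, $N\in\mathcal M^\perp$ and, with $\Gamma=\Gamma(\Delta)$,
$$Y=M\odot\Delta+\lambda G+N,\qquad G=\mathcal QG\mathcal Q,\qquad\|G\|\le1,\qquad\langle G,\Gamma\rangle=\|\Gamma\|_*.\tag{4}$$
Then $G$ acts as $+1$ on the positive eigenspace of $\Gamma$ and as $-1$ on the negative one. Both $G$ and $N=\mathcal N(Y-M\odot\Delta)$ are determined by $(Y,\Delta)$.

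Throughout this section, the quadruple is stationary and $\|Y\|\le\lambda/8$. Define $\tilde G=G+\mathcal P_Z$, so that $\|\tilde G\|\le1$, and
$$B=Y-\lambda\tilde G=M\odot\Delta+N-\lambda\mathcal P_Z,\qquad R_\pm=(\lambda I\mp Y)^{-1},$$
$$S_\pm=BR_\pm,\qquad S=\begin{bmatrix}S_+\\S_-\end{bmatrix},\qquad\Phi=\max_m\|Se_m\|.$$

**Lemma 1 (Global bounds).**
$$\|\Delta\|_F\lesssim\tau\sqrt r,\quad\|\Delta\|_*\lesssim\tau r,\quad\|\Delta\|+\|N\|/\rho\lesssim\omega\tau,\quad\|S\|\le2,\quad\|S\|_F\lesssim\sqrt r.$$

*Proof.* Let $\mathcal P_1=I-\mathcal P_*-\mathcal P_Z$, $\Delta_1=\mathcal P_1\Delta\mathcal P_1$ and $\Delta_0=\Delta-\Delta_1$. The rank of $\Delta_0$ is at most $2(r+p)$. Since $\operatorname{sgn}\Gamma^*+\operatorname{sgn}\Delta_1$ is a subgradient of the nuclear norm at $\Gamma^*$,
$$\langle G,\Delta\rangle\ge\|\Gamma\|_*-\|\Gamma^*\|_*\ge\|\Delta_1\|_*-\|\Delta_0\|_*.$$
Pairing (4) with $\Delta$ therefore gives
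$$\frac\rho{c_0}\|\Delta\|_F^2+\frac{7\lambda}8\|\Delta_1\|_*\le\frac{9\lambda}8\|\Delta_0\|_*\lesssim\lambda\sqrt r\|\Delta\|_F.$$
This proves the first two bounds. It follows that $\|N\|_F\le\sqrt{2p}\|Y\|+c_0\rho\|\Delta\|_F\lesssim\lambda\sqrt r$, and so $\|B\|_F\lesssim\lambda\sqrt r$. Together with $\|B\|\le9\lambda/8$ and $\|R_\pm\|\le8/(7\lambda)$, this gives the bounds on $S$.

These estimates also prove the third bound with $\sqrt r$ in place of $\omega$. For the other term in the definition of $\omega$, put
$$F=M^-\odot(Y-\lambda G)=\Delta+M^-\odot N.$$
Then $\|F\|\le2\tau\gamma_2(\rho M^-)$. Since $\langle N,\Delta\rangle=0$,
$$\|N\|_F^2/(c_0\rho)\le\langle N,F\rangle\le\sqrt{2p}\,\|N\|_F\|F\|.$$
Hence $\|N\|_F\lesssim\rho\|F\|$ and $\|\Delta\|\le\|F\|+c_0\|N\|_F/\rho\lesssim\|F\|$. ∎

**Lemma 2 (A row without noise).** *If $Ye_i=0$, then $\|\Delta e_i\|\lesssim\tau\beta$ and $\|Se_i\|\lesssim\beta$.*

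*Proof.* Let $x=\|\Delta e_i\|$, $\delta=\omega\tau\sqrt\nu$ and $d=(M\odot\Delta)e_i=-\lambda Ge_i-Ne_i$. We have $\|d\|\lesssim\rho x$, $\mathcal P_ZNe_i=-\mathcal P_Zd$ and $\mathcal QNe_i=N\mathcal P_Ze_i$. By Lemma 1,
$$\|Ne_i\|+\lambda\|Ge_i\|\lesssim\rho(x+\delta).\tag{5}$$
Put $u=\mathcal P_*e_i$ and $v=e_i-u$. Because $G\Delta=G(\Gamma-\Gamma^*)$ and $\Gamma^*v=0$, we have $v^\top G\Delta v=v^\top(\Gamma^2)^{1/2}v\ge0$. Thus
$$-\lambda e_i^\top G\Delta e_i\le-\lambda u^\top G\Delta e_i-\lambda v^\top G\Delta u\le\lambda\sqrt\nu\,x+\lambda(\|Ge_i\|+\sqrt\nu)\|\Delta\|\sqrt\nu\lesssim\rho\delta(x+\delta).$$
The identity $N\Delta=\mathcal P_ZN\Delta+N\Delta\mathcal P_Z$, with Lemma 1 and (5), gives $|e_i^\top N\Delta e_i|\lesssim\rho\delta(x+\delta)$. Consequently
$$\rho x^2\lesssim\langle d,\Delta e_i\rangle\lesssim\rho\delta(x+\delta),$$
so $x\lesssim\delta\le\tau\beta$. Finally, $S_\pm e_i=-\tilde Ge_i$, and (5) completes the proof. ∎

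**Lemma 3 (From rows to entries).** *We have $\mathcal P_Z=-\mathcal P_ZS_+$ and*
$$\gamma_2(\Delta)\le(\Phi+\sqrt\nu)\|\Delta\|_{2,\infty}+\Phi\sqrt\nu\,\|\Delta\|.$$

*Proof.* Let $\mathcal P_+$ and $\mathcal P_-$ project onto the positive and negative eigenspaces of $\Gamma$. Then $(\mathcal P_++\mathcal P_Z)\tilde G=\mathcal P_++\mathcal P_Z$ and $\mathcal P_-\tilde G=-\mathcal P_-$. By the definition of $B$,
$$\mathcal P_++\mathcal P_Z=-(\mathcal P_++\mathcal P_Z)S_+,\qquad\mathcal P_-=\mathcal P_-S_-.$$
This proves the identity, and shows that $\hat{\mathcal P}=\mathcal P_++\mathcal P_-+\mathcal P_Z$ satisfies $\|\hat{\mathcal P}\|_{2,\infty}\le\Phi$. Since $(I-\hat{\mathcal P})\Delta=-(I-\hat{\mathcal P})\Gamma^*$,
$$\Delta=\hat{\mathcal P}\Delta+\big[(I-\hat{\mathcal P})\Delta\big]\mathcal P_*.$$
The bracketed matrix has row norms at most $\|\Delta\|_{2,\infty}+\Phi\|\Delta\|$. Apply the definition of $\gamma_2$ to each product. ∎

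For $X\in\mathcal M$, define the Bregman divergence
$$b(X)=\|\Gamma+\mathcal QX\mathcal Q\|_*-\langle G,\Gamma+\mathcal QX\mathcal Q\rangle\ge0.$$

**Lemma 4 (Growth of the nuclear norm).** *There is a matrix $L=OS$, with $\|O\|\le1$ and $\|I-L\|\le2$, such that every $X\in\mathcal M$ decomposes as*
$$X=X_T+X_\perp,\qquad X_T=L^\top X+(I-L)^\top XL,\qquad\|X_\perp\|_*\le3b(X).$$

*Proof.* Put $J=I-\tilde G^2=\mathcal Q-G^2$, $T=(I-Y^2/\lambda^2)^{-1}$ and $L=I-JT$. Then $\|I-L\|\le\|T\|\le64/63$. We have
$$\lambda^2\tilde G^2-Y^2=-\lambda\tilde GB-BY,\qquad R_++R_-=2T/\lambda,\qquad R_+-R_-=2YT/\lambda^2.$$
Therefore
$$L=(\tilde G^2-Y^2/\lambda^2)T=-\tfrac12(\tilde G+I)S_+-\tfrac12(\tilde G-I)S_-.$$
This has the form $OS$ with $OO^\top=(I+\tilde G^2)/2\preceq I$.

Let $\Gamma_1=\Gamma+\mathcal QX\mathcal Q$. Since $J\Gamma=0$ and $J=\mathcal QJ\mathcal Q$,
$$X_\perp=(I-L)^\top X(I-L)=TJ\Gamma_1JT.$$
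For symmetric $U$ with $\|U\|\le1$,
$$\pm(G+\tfrac12JUJ)\preceq(G^2)^{1/2}+\tfrac12(I-G^2)\preceq I.$$
Hence $\langle G+\frac12JUJ,\Gamma_1\rangle\le\|\Gamma_1\|_*$. Maximizing over $U$ gives $\|J\Gamma_1J\|_*\le2b(X)$. The claim follows because $2\|T\|^2\le3$. ∎

## Appendix C. Properties of the leave-one-out solutions

Set $\ell_{jj}=0$, $E_{jj}=K_{jj}=0$, $V=K-M$ and $D_k=\mathrm{diag}(Ve_k)$. Define
$$\phi_{jk}(x)=M_{jk}x-\ell'_{jk}(P^*_{jk}+x),$$
and let $\phi$ act on matrices entrywise. For $|x|\le1$, Assumption 4 gives $e^{-c_0}K_{jk}\le\ell_{jk}''(P^*_{jk}+x)\le e^{c_0}K_{jk}$. So for $|x|,|x'|\le1$,
$$|\phi_{jk}(x)-E_{jk}+V_{jk}x|\lesssim K_{jk}x^2,\qquad|\phi_{jk}(x)-\phi_{jk}(x')|\lesssim(\rho+K_{jk})|x-x'|.\tag{6}$$

Let $\phi^{(0)}=\phi$. For $1\le i\le n$, let $\phi^{(i)}$ be $\phi$ with row and column $i$ set to zero. For $t\in[0,1)$, let $\Delta^{(i)}=\Delta^{(i)}_t$ minimize over $\mathcal M$ the function
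$$\sum_{j,k}\Big(\tfrac12M_{jk}\Delta_{jk}^2-t\int_0^{\Delta_{jk}}\phi^{(i)}_{jk}(x)\,dx\Big)+\lambda\|\Gamma(\Delta)\|_*.\tag{7}$$
Each summand has second derivative at least $(1-t)\rho/c_0$, so the minimizer exists and is unique. At $t=1$ and $i=0$, the function (7) is the objective of (2) up to a constant.

The optimality condition for (7) gives a stationary quadruple with $Y^{(i)}=t\phi^{(i)}(\Delta^{(i)})$. We attach the superscript $(i)$ to the associated objects of Appendix B. For $i\ge1$, these objects are independent of $(\ell_{ik})_k$, and $Y^{(i)}e_i=0$. Define $\xi^{(i)}$ by
$$\Xi^{(i)}:=t(\phi-\phi^{(i)})(\Delta^{(i)})=e_i\xi^{(i)\top}+\xi^{(i)}e_i^\top.$$
Let $\mathcal T$ be the set of multiples of $n^{-15}$ in $[0,1-n^{-5}]$.

**Lemma 5.** *With probability at least $1-n^{-10}$, we have $\|E\|+\|V\|\lesssim\sqrt{n\rho}$, and*
$$\|S^{(i)}\xi^{(i)}\|\lesssim\lambda\beta+\Phi^{(i)}\log n,\qquad\|S^{(i)}D_iS^{(i)\top}\|\lesssim\Phi^{(i)}\sqrt{\rho\log n}+(\Phi^{(i)})^2\log n$$
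*for all $t\in\mathcal T$ and $i\ge1$ such that $\|Y^{(i)}\|\le\lambda/8$ and $\|\Delta^{(i)}\|_\infty\le1$.*

*Proof.* The first claim follows from (C1), since $\mathbb EK_{jk}^2\lesssim\rho$ and $|V_{jj}|\le c_0\rho$.

Fix $t$ and $i$, and condition on the losses that do not involve $i$. This determines $\Delta^{(i)}$, $Y^{(i)}$ and whether the two conditions hold. If they hold, the entries of $\xi^{(i)}$ are conditionally independent. By (6), they are $\lesssim1$ in absolute value, have second moments $\lesssim\rho$, and satisfy $|\mathbb E\xi^{(i)}_k|\lesssim\rho|\Delta^{(i)}_{ik}|$. Lemma 2 then gives $\|\mathbb E\xi^{(i)}\|\lesssim\lambda\beta$.

Apply (C2) to $\xi^{(i)}-\mathbb E\xi^{(i)}$, using Lemma 1 and (3). Apply (C3) to the entries $V_{ik}$ with $k\ne i$; the entry $V_{ii}$ contributes at most $c_0(\Phi^{(i)})^2$. A union bound finishes the proof. ∎

We work on this event from now on. Let $\Lambda\ge1$ be a constant to be chosen. For $\theta\in\{\frac12,1\}$, let $\mathsf H(t,\theta)$ be the statement that, for all $0\le i\le n$,
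$$\|Y^{(i)}\|\le\theta\lambda/8,\qquad\|\Delta^{(i)}-\Delta^{(0)}\|_F\le\theta\Lambda\tau\beta,\qquad\|S^{(i)}-S^{(0)}\|\le\theta\Lambda\beta.$$
In this appendix, implicit constants do not depend on $C_0$ or $\Lambda$. We first choose $C_0$ and $\Lambda$ large, and then choose $c$ so that $\Lambda^2\varepsilon$ is as small as needed.

**Lemma 6.** *If $t\in\mathcal T$ and $\mathsf H(t,1)$ holds, then for all $i\ge0$ and $k\ge1$,*
$$\Phi^{(i)}\lesssim\Lambda\beta,\quad\|\Delta^{(i)}\|_{2,\infty}\lesssim\Lambda\tau\beta,\quad\gamma_2(\Delta^{(i)})\lesssim\Lambda^2\varepsilon,\quad\|S^{(i)}D_kS^{(i)\top}\|\lesssim\Lambda^2\varepsilon\rho.$$
*In particular, $\gamma_2(\Delta^{(i)})\le\frac12$.*

*Proof.* Lemma 2 bounds column $m$ of $S^{(m)}$ and of $\Delta^{(m)}$. Comparing solution $i$ with solution $m$ through $\mathsf H(t,1)$ proves the first two bounds. Lemmas 1 and 3 give the third. The conditions of Lemma 5 now hold, so (3) gives the fourth bound for $i=k$.

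For general $i$, note that $|D_k|\preceq D_k+2c_0\rho I$. Hence
$$\big\|S^{(k)}|D_k|^{1/2}\big\|\lesssim\sqrt\rho,\qquad\big\|(S^{(i)}-S^{(k)})|D_k|^{1/2}\big\|\lesssim\Lambda\beta\le\Lambda\varepsilon\sqrt\rho.$$
Replacing $S^{(k)}$ by $S^{(i)}$ therefore changes $S^{(k)}D_kS^{(k)\top}$ by $\lesssim\Lambda\varepsilon\rho$ in norm. ∎

For $s\in[0,1]$, write $q_s(X)=\sum_{j,k}\big((1-s)M_{jk}+sK_{jk}\big)X_{jk}^2$.

**Lemma 7 (Restricted strong convexity).** *Suppose $t\in\mathcal T$ and $\mathsf H(t,1)$ holds. If $X\in\mathcal M$, $\gamma_2(X)\le1$ and $\|X\|_F\le\Lambda\tau\beta$, then for all $i\ge0$ and $s\in[0,1]$,*
$$\rho\|X\|_F^2\lesssim q_s(X)+\lambda b^{(i)}(X).$$

*Proof.* Apply Lemma 4 to solution $i$ and drop the superscript. We have $q_s(X)\ge\rho\|X\|_F^2/c_0-|\langle V\odot X,X\rangle|$ and
$$\langle V\odot X,X\rangle=\langle V\odot(X+X_T),X_\perp\rangle+\langle V\odot X_T,X_T\rangle.$$
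Since $\gamma_2(X_T)\le3\Phi\|X\|_F\lesssim\Lambda^2\varepsilon$, the first term has absolute value at most $2\|V\|\|X_\perp\|_*\lesssim\lambda b(X)$.

For the second term, put $l_m=Le_m$, $x_k=Xe_k$ and $y_m=X(I-L)e_m$. Then $(X_T)_{mk}=\langle l_m,x_k\rangle+\langle y_m,l_k\rangle$. By Lemma 6 and $L=OS$,
$$\Big|\sum_{m,k}V_{mk}\langle l_m,x_k\rangle^2\Big|=\Big|\sum_kx_k^\top LD_kL^\top x_k\Big|\lesssim\Lambda^2\varepsilon\rho\|X\|_F^2.$$
The same bound holds for the sum involving $\langle y_m,l_k\rangle^2$. The cross term satisfies
$$\Big|\sum_{m,k}V_{mk}\langle l_m\otimes y_m,\,x_k\otimes l_k\rangle\Big|\le2\|V\|\Phi^2\|X\|_F^2\lesssim\Lambda^2\varepsilon\rho\|X\|_F^2,$$
by (3). For small $\Lambda^2\varepsilon$, these contributions total at most $\rho\|X\|_F^2/(2c_0)$. ∎

**Lemma 8 (Self-improvement).** *For $t\in\mathcal T$, $\mathsf H(t,1)$ implies $\mathsf H(t,\frac12)$.*

*Proof.* **Step 1: the matrices $Y^{(i)}$.** Let $\Delta$ be any of the $\Delta^{(i)}$. A matrix dominated entrywise in absolute value by a nonnegative matrix has no larger spectral norm. So (6) and $K=V+M$ give
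$$\|\phi(\Delta)\|\lesssim\|E\|+\|V\|\big(\gamma_2(\Delta)+\gamma_2(\Delta)^2\big)+\|M\odot\Delta\odot\Delta\|.$$
The last term is bounded by its largest row sum, which is at most $c_0\rho\|\Delta\|_{2,\infty}^2\lesssim\Lambda^2\varepsilon\lambda$. Thus $\|\phi(\Delta)\|\lesssim\sqrt{n\rho}+\Lambda^2\varepsilon\lambda$, and our choice of constants makes $\|\phi(\Delta)\|\le\lambda/16$. In particular,
$$\|Y^{(i)}\|\le\lambda/16,\qquad\|\xi^{(i)}\|\le\lambda/16,\qquad\|\Xi^{(i)}\|\le\lambda/8.$$

**Step 2: the solutions.** Fix $i\ge1$. Unprimed objects refer to solution $0$ and primed objects to solution $i$. Put $X=\Delta-\Delta'$, $\Xi=\Xi^{(i)}$, $\xi=\xi^{(i)}$ and $\Omega=t(\phi(\Delta)-\phi(\Delta'))$. Then $Y-Y'=\Omega+\Xi$. Lemmas 2, 5 and 6 give
$$\|S'\Xi\|_F\le\|S'e_i\|\|\xi\|+\|S'\xi\|\lesssim\lambda\beta+\Lambda\beta\log n\lesssim\lambda\beta.\tag{8}$$
The last step uses $\Lambda\log n\le\Lambda\varepsilon\lambda\le\lambda$, so the constant is free of $\Lambda$.

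Subtract the two equations (4) and pair with $X$:
$$\langle M\odot X-\Omega,X\rangle+\lambda\langle G-G',X\rangle=\langle\Xi,X\rangle.$$
The first term is at least $e^{-c_0}q_t(X)$, because $\|\Delta\|_\infty,\|\Delta'\|_\infty\le1$. Also, $\langle G-G',X\rangle=\langle G-G',\Gamma-\Gamma'\rangle\ge b'(X)$. Lemma 4, applied to solution $i$, gives
$$\langle\Xi,X\rangle\le3\|S'\Xi\|_F\|X\|_F+\tfrac38\lambda b'(X).$$
Therefore $q_t(X)+\lambda b'(X)\lesssim\lambda\beta\|X\|_F$. Lemma 7 applies to $X$ and yields
$$\|X\|_F\lesssim\tau\beta,\qquad q_t(X)\lesssim\rho\tau^2\beta^2.\tag{9}$$

**Step 3: the matrices $S^{(i)}$.** Put $w_{mk}=\rho+tK_{mk}$. By (6) and (9),
$$|\Omega_{mk}|\lesssim w_{mk}|X_{mk}|,\qquad\sum_{m,k}w_{mk}X_{mk}^2\lesssim\rho\tau^2\beta^2.$$
Let $u,v$ be unit vectors and $y=S'^\top u$. Lemma 6 and $\|y\|\le2$ give $\sum_mw_{mk}y_m^2\lesssim\rho$ for every $k$. By Cauchy–Schwarz,
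$$|u^\top S'\Omega v|\lesssim\Big(\sum_{m,k}w_{mk}X_{mk}^2\Big)^{1/2}\Big(\sum_kv_k^2\sum_mw_{mk}y_m^2\Big)^{1/2}\lesssim\lambda\beta.$$
With (8), this shows $\|S'(Y-Y')\|\lesssim\lambda\beta$. The identity in Lemma 3 then gives $\|\mathcal P_Z(Y-Y')\|\lesssim\lambda\beta$. Since
$$B-B'=M\odot X+\mathcal N(Y-Y'-M\odot X),\tag{10}$$
we obtain $\|B-B'\|\lesssim\lambda\beta$. The resolvent identity
$$S_\pm-S'_\pm=\big[B-B'\pm S'_\pm(Y-Y')\big]R_\pm\tag{11}$$
now gives $\|S-S'\|\lesssim\beta$. The constants here and in (9) do not depend on $\Lambda$. Take $\Lambda$ to be at least twice the larger of them. ∎

**Lemma 9.** *$\mathsf H(t,\frac12)$ holds for every $t\in\mathcal T$.*

*Proof.* At $t=0$, all the problems coincide and $Y^{(i)}=0$. Suppose the claim holds at $t'$, and let $t=t'+n^{-15}\in\mathcal T$. By Lemma 6, $\|\Delta^{(i)}_{t'}\|_\infty\le\frac12$, so $\|\phi^{(i)}(\Delta_{t'}^{(i)})\|_F\lesssim n$. Strong convexity of (7) and $\rho\ge1/n$ give
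$$\|\Delta_t^{(i)}-\Delta_{t'}^{(i)}\|_F\le\frac{c_0(t-t')}{(1-t)\rho}\|\phi^{(i)}(\Delta_{t'}^{(i)})\|_F\lesssim n^{-8}.$$
By (6), $Y^{(i)}$ changes by $\lesssim n^{-8}$ in Frobenius norm, so its spectral norm stays below $\lambda/8$. The identities (10) and (11), applied to the solutions at $t$ and $t'$, show that $S^{(i)}$ also changes by $\lesssim n^{-8}$. As $\lambda,\tau\ge1$ and $\beta\ge n^{-1/2}$, the statement $\mathsf H(t,1)$ holds. Now apply Lemma 8. ∎

## Appendix D. Proofs of Section 3

### D.1 Proof of Theorem 1

The constant $\Lambda$ is now fixed and is absorbed into $\lesssim$. Let $(Y,\Delta,G,N)$ be solution $0$ at $t=1-n^{-5}$, and let $\mathcal F$ be the objective of (2) as a function on $\mathcal M$. By (4), the gradient of the loss at $\Delta$ is
$$M\odot\Delta-\phi(\Delta)=-\lambda G-N-n^{-5}\phi(\Delta).$$
Let $X\in\mathcal M$ with $\|X\|_F=n^{-2}$. Taylor's formula gives
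$$\mathcal F(\Delta+X)-\mathcal F(\Delta)\ge\tfrac12e^{-c_0}q_1(X)+\lambda b(X)-n^{-5}\|\phi(\Delta)\|_F\|X\|_F.$$
By Lemmas 9 and 7, the first two terms sum to $\gtrsim\rho n^{-4}\ge n^{-5}$. The subtracted term is $\lesssim n^{-6}$, so the difference is positive. By convexity, $\mathcal F$ has a minimizer, and every minimizer $\hat\Delta$ satisfies $\|\hat\Delta-\Delta\|_F\le n^{-2}$. Lemmas 1 and 6 then give
$$\|\hat\Delta\|_F\lesssim\tau\sqrt r,\quad\|\hat\Delta\|_*\lesssim\tau r,\quad\|\hat\Delta\|\lesssim\omega\tau,\quad\|\hat\Delta\|_{2,\infty}\lesssim\tau\beta,\quad\gamma_2(\hat\Delta)\lesssim\varepsilon,\tag{12}$$
and also $\gamma_2(\hat\Delta)\le1$.

We have $\hat\Gamma-\Gamma^*=\mathcal Q\hat\Delta\mathcal Q=\hat\Delta-\mathcal P_Z\hat\Delta\mathcal P_Z$. The subtracted matrix has row norms $\lesssim\omega\tau\sqrt\nu\le\tau\beta$ and entries $\lesssim\omega\tau\nu\le\varepsilon$. Since $\tau\beta=\sqrt{\lambda\varepsilon/\rho}$, the bounds on $\hat\Gamma$ follow. Finally, $\|\hat H-H^*\|_F\le\sqrt p\,\|Z^\dagger\|^2\|\hat\Delta\|\lesssim\omega\tau/n$. ∎

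### D.2 Proof of Proposition 1

Both losses satisfy $|\ell'''|\le\ell''$. Assumption 3 gives $f(P^*_{jk})\asymp f'(P^*_{jk})\asymp e^{P^*_{jk}}\asymp\rho$.

For the likelihood, $E_{jk}=A_{jk}-f(P^*_{jk})$ and $K_{jk}=f'(P^*_{jk})$. For the balanced loss,
$$E_{jk}=\rho\,\frac{A_{jk}-f(P^*_{jk})}{f'(P^*_{jk})},\qquad K_{jk}=\rho\big[(1-A_{jk})e^{P^*_{jk}}+A_{jk}e^{-P^*_{jk}}\big],\qquad\mathbb EK_{jk}=\rho.$$
This verifies Assumption 4. Taking $M_{jj}=\rho$ proves (a).

For (b), take $M_{jj}=f'(P^*_{jj})$ and put $P^\circ=P^*-\log\rho\,\mathbf 1\mathbf 1^\top$. Then
$$\rho M^-_{jk}=2\rho+\rho^2e^{P^\circ_{jk}}+e^{-P^\circ_{jk}}.$$
Expand the exponentials and use the submultiplicativity of $\gamma_2$.

For (c), $H^*=Z^\dagger P^*Z^{\dagger\top}$ has bounded norm. So $\gamma_2(ZH^*Z^\top)$ and $\|\Gamma^*\|_\infty$ are bounded, and it suffices to bound $\gamma_2(\Gamma^*)$. If $\Gamma^*\succeq0$, then $\gamma_2(\Gamma^*)=\max_j\Gamma^*_{jj}$. In the mixed membership model, $\gamma_2(\Gamma^*)\le\|\Theta^*\|^2\gamma_2(W^*)$. If $W_1$ is a best rank-one approximation of $W^*$, then $\gamma_2(W_1)=\|W_1\|_\infty$. Hence $\gamma_2(W^*)\le\|W^*\|_\infty+2\|W^*-W_1\|$. ∎

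### D.3 Proof of Theorem 2

Let $m=\min\{\mu r,\sqrt n\}$ and $k=\lfloor n/2\rfloor$, and let $\eta>0$ be a small absolute constant. For $y\in\mathbb R^k$, put $u=(y,-y)$, with a zero appended if $n$ is odd. We use $H^*=\log\rho$ and $\Gamma^*=\theta uu^\top$. This pair lies in $\mathcal C$ provided that
$$\theta\|y\|_\infty^2\le1,\qquad\|y\|_\infty^2/(2\|y\|^2)\le m/n.$$
Both constructions below satisfy these conditions.

**The logarithmic term.** Let $s=\lceil n/(2m)\rceil\ge\sqrt n/2$ and $\theta=\eta\min\{1,\sqrt{\log n/(s\rho)}\}$. Let $y^0$ be the indicator of the first $s$ coordinates. For $1\le j\le s$, obtain $y^j$ by changing the sign of coordinate $j$. The resulting $s$ matrices are pairwise $2\theta$ apart in entrywise norm.

Each of them differs from the matrix for $y^0$ in $O(s)$ entries. The Kullback–Leibler divergence between the two graph laws is therefore $\lesssim\rho\theta^2s\le\eta^2\log n$. By Fano's inequality, for some $j$ any given estimator has, with probability at least $\frac12$, error at least
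$$\theta\gtrsim\min\{1,\sqrt{m\log n/(n\rho)}\}.$$

**The linear term.** We use the second-moment method for spiked matrices (see Perry et al., 2018). Let $\theta=\eta\min\{1/m,1/\sqrt{n\rho}\}$ and $y_j=w_j\epsilon_j$. Here the $\epsilon_j$ are independent uniform signs, $w_1=w_2=\sqrt{m/2}$, and $w_j=1$ otherwise. Then $\Gamma^*_{12}=\theta m\epsilon_1\epsilon_2/2$.

Let $\mathbb P_\pm$ be the law of $A$ given $\epsilon_1\epsilon_2=\pm1$. Let $\bar{\mathbb P}$ be the law with independent edges whose probabilities $\bar q_e$ are averaged over all signs. Give nodes $j$ and $j+k$ the label $j$. An edge $e$ joining distinct labels $j,l$ has probability $\bar q_e+d_e\epsilon_j\epsilon_l$, where
$$|d_e|\lesssim\rho\theta w_jw_l,\qquad\bar q_e(1-\bar q_e)\asymp\rho.$$
All other edges have probability $\bar q_e$. Take two independent sign vectors $\epsilon,\epsilon'$ from the same conditional law, and put $\zeta_j=\epsilon_j\epsilon_j'$. Then
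$$1+\chi^2(\mathbb P_\pm\|\bar{\mathbb P})=\mathbb E\prod_e\Big(1+\frac{d_e^2\,\zeta_j\zeta_l}{\bar q_e(1-\bar q_e)}\Big)\le\mathbb E\exp\Big(C\rho\theta^2\Big(\sum_jw_j^2\zeta_j\Big)^2\Big).$$
To justify the inequality, note that $\zeta_1=\zeta_2$, while $\zeta_2,\dots,\zeta_k$ are independent uniform signs. Every monomial in $\zeta$ thus has nonnegative mean, and the two power series may be compared coefficient by coefficient.

The sum $\sum_jw_j^2\zeta_j$ is sub-Gaussian with variance proxy at most $m^2+k\le2n$, and $\rho\theta^2\le\eta^2/n$. The right side is therefore at most $(1-4C\eta^2)^{-1/2}\le1+\frac1{16}$. It follows that $\mathrm{TV}(\mathbb P_+,\mathbb P_-)\le\frac14$. Hence, for some choice of signs, any given estimator has, with probability at least $\frac38$, error at least
$$\theta m/2\gtrsim\min\{1,m/\sqrt{n\rho}\}.$$

If $\mu r\le\sqrt n$, the larger of the two lower bounds is $\gtrsim\min\{1,\varepsilon_*\}$. Otherwise the second is $\gtrsim1$. ∎

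### D.4 Proof of Theorem 3

Let $\mathcal E_{jk}=A_{jk}-f(P^*_{jk})$ for $j\ne k$, with zero diagonal, and let $w(x)=1/f'(x)=2+e^x+e^{-x}$. Within distance $1$ of $P^*_{jk}$, we have $|w'|,|w''|\le w\lesssim1/\rho$ and $|f''|\lesssim\rho$. For $j\ne k$, Taylor expansion gives
$$\hat\Delta_{jk}+\hat R_{jk}=\mathcal E_{jk}w(P^*_{jk})+\mathcal E_{jk}w'(P^*_{jk})\hat\Delta_{jk}+O\big((1+|\mathcal E_{jk}|/\rho)\hat\Delta_{jk}^2\big).$$
We have $\tilde H-H^*=Z^\dagger(\hat\Delta+\hat R)Z^{\dagger\top}$ and $\|Z^\dagger\|_\infty\lesssim1/n$. We bound four contributions, using (12).

1. The diagonal contributes $\lesssim1/n$.
2. The contribution of the first term has expected squared Frobenius norm $\lesssim1/(n^2\rho)$. It is therefore $\lesssim s/(n\sqrt\rho)$ with probability at least $1-s^{-2}$.
3. By (C1), $\|\mathcal E\odot w'(P^*)\|\lesssim\tau$. So the second term contributes $\lesssim n^{-2}\tau\|\hat\Delta\|_*\lesssim\tau^2r/n^2$.
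4. Let $\mathcal E^\circ_{jk}=|\mathcal E_{jk}|-\mathbb E|\mathcal E_{jk}|$. By (C1), $\|\mathcal E^\circ\|\lesssim\lambda$. Hence
$$\sum_{j,k}|\mathcal E_{jk}|\hat\Delta_{jk}^2\lesssim\rho\|\hat\Delta\|_F^2+\|\mathcal E^\circ\|\gamma_2(\hat\Delta)\|\hat\Delta\|_*\lesssim\rho\tau^2r,$$
and the remainder also contributes $\lesssim\tau^2r/n^2$. ∎

### D.5 Proofs of Corollaries 2 and 3

For Corollary 2, put $D=\hat\Gamma-\Gamma^*$, so that $\|D\|\le\sigma_{\min}/2$. Let $\hat\Sigma$ be the diagonal matrix of the selected eigenvalues. Weyl's inequality gives $\|\hat\Sigma^{-1}\|\le2/\sigma_{\min}$, and
$$(I-\mathcal P_*)\hat U=(I-\mathcal P_*)D\hat U\hat\Sigma^{-1}.$$
This matrix has spectral norm at most $2\|D\|/\sigma_{\min}$ and row norms at most $2(\|D\|_{2,\infty}+\sqrt\nu\|D\|)/\sigma_{\min}$. The polar factor $O$ of $U^{*\top}\hat U$ satisfies $\|U^{*\top}\hat U-O\|\le\|(I-\mathcal P_*)\hat U\|$. The claim follows from Theorem 1, (3) and
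$$\hat U-U^*O=(I-\mathcal P_*)\hat U+U^*(U^{*\top}\hat U-O).$$

For Corollary 3, take no covariates and
$$\Gamma^*=\begin{bmatrix}0&X^*\\X^{*\top}&0\end{bmatrix}.$$
This matrix satisfies Assumption 2 with parameters $(2n,2r,\mu)$. Rescale the data and $\lambda$ together so that $\lambda$ equals $\lambda_*$ for these parameters. For large $C$, the noise is then bounded by $1$.

On the off-diagonal blocks, use the loss $\frac12(x-y_{jk})^2$ at observed entries and zero elsewhere. On the diagonal blocks, use $\frac\rho2x^2$. Assumption 4 holds with $M_{jk}=\rho$, so $\omega\le2$ and $\varepsilon\asymp\lambda\mu r/(n\rho)\asymp\varepsilon_*$. The sampling condition makes this quantity small.

Setting the diagonal blocks of a matrix to zero increases neither the loss nor the nuclear norm. The symmetric dilation of $\hat X$ is therefore a minimizer of (2). Apply Theorem 1 and undo the rescaling. ∎
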